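\documentclass[leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[The Bishop-Phelps-Bollob\'as property and sums]{Range spaces with prescribed faces and some applications to the stability of the Bishop-Phelps-Bollob\'as property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bishop-Phelps-Bollob\'as property for operators is not preserved by the $\ell_1$-sum of two range spaces. This answers a question of Aron, Choi, Kim, Lee and Mart\'{\i}n. In fact, the $\ell_\infty$-sum is the only absolute sum that preserves it, and $\ell_1^n$ is the only $n$-dimensional real polyhedral domain for which $\ell_1$-sums do. The main tool is a characterization of the polyhedral spaces $X$ and $W$ such that the property passes from $(X,Y)$ to $(W,Y)$ for every $Y$. We also obtain that a polyhedral space is determined by the ranges for which it has the property, and that the approximate hyperplane series property is strictly weaker than the approximate hyperplane property.
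\end{abstract}

\maketitle

\section{Introduction}

The theorem of Bishop and Phelps \cite{BP}, from 1961, says that every continuous functional on a Banach space is a limit of functionals that attain their norms. Two years later Lindenstrauss \cite{Lin} found that the analogous statement for operators is false, and gave conditions on the domain or on the range under which it is true. In 1970 Bollob\'as \cite{Bol} noticed that in the scalar case one can also control the point where the norm is attained.

We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$, and $L(X,Y)$ for the space of bounded operators from $X$ into $Y$. The version of Bollob\'as' result for operators was formulated by Acosta, Aron, Garc\'{\i}a and Maestre.

\begin{definition}[{\cite[Definition 1.1]{AAGM}}]
A pair $(X,Y)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'as property for operators} (BPBp) when each $0<\eps<1$ admits $0<\eta<\eps$ such that, given $T\in S_{L(X,Y)}$ and $x_0\in S_X$ with $\|Tx_0\|>1-\eta$, one can find $S\in S_{L(X,Y)}$ and $u_0\in S_X$ with
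$$
\|Su_0\|=1,\qquad \|u_0-x_0\|<\eps,\qquad \|S-T\|<\eps .
$$
\end{definition}

The property holds when both spaces are finite-dimensional and when $Y$ has property $\beta$ of Lindenstrauss \cite{AAGM}. It also holds when $X$ is uniformly convex \cite{KL,ABGM} and, by a recent result, when $Y=C(K)$ with $K$ extremally disconnected \cite{ADLM}. The pair $(\ell_1,Y)$ has the BPBp exactly when $Y$ has the approximate hyperplane series property (AHSP) \cite[Theorem 4.1]{AAGM}. Choi, Kim, Lee and Mart\'{\i}n \cite{CKLM} introduced a sufficient condition for the AHSP, the approximate hyperplane property (AHP), which covered all the examples known at the time. To our knowledge, it has not been decided whether the two conditions are equivalent.

The behaviour of the BPBp under direct sums was studied by Aron, Choi, Kim, Lee and Mart\'{\i}n \cite{ACKLM}. They proved that $(X,Y_1\oplus_\infty Y_2)$ has the BPBp if and only if both $(X,Y_1)$ and $(X,Y_2)$ have it \cite[Corollary 2.5]{ACKLM}. For $\ell_1$-sums they obtained that the property passes from the sum to the summands \cite[Proposition 2.7]{ACKLM}, and right after that result they left open the converse.

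\medskip
\noindent\textbf{Question.} Does $(X,Y_1\oplus_1Y_2)$ have the BPBp whenever $(X,Y_1)$ and $(X,Y_2)$ have it?
\medskip

The passage to the summands was later extended to all absolute sums by Choi, Dantas, Jung and Mart\'{\i}n \cite{CDJM}. In the direction of the question, the results that we know are affirmative and concern the domain $\ell_1$. The AHSP is stable under finite $\ell_p$-sums, by Acosta, Aron and Garc\'{\i}a-Pacheco \cite{AAG}, and under absolute sums of two spaces, by Acosta, Masty{\l}o and Soleimani-Mourchehkhorti \cite{AMS}.

In this paper we answer the question in the negative, already for a two-dimensional space $X$ and $Y_2=\R$. The same happens for every absolute sum other than the $\ell_\infty$-sum (Theorem \ref{teo-abs}). Moreover, among $n$-dimensional polyhedral domains the answer is affirmative only for $\ell_1^n$ (Theorem \ref{teo-l1}).

Section 2 reformulates the BPBp for a polyhedral domain as a condition on the range. In Section 3 we characterize the polyhedral spaces $X$ and $W$ such that the BPBp of $(X,Y)$ always implies that of $(W,Y)$ (Theorem \ref{teo-comp}). It follows that two polyhedral spaces having the BPBp for the same ranges are isometric. Section 4 contains the results on sums, and Section 5 an example of a space with the AHSP that fails the AHP.

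Let us describe where the proofs come from. Acosta and D\'avila \cite{AD} chose a basis of $\ell_\infty^n$ in which the vertices of the cube are, up to sign, alternating sums of basis vectors. An operator of norm at most one thus becomes a family of vectors of $Y$ whose alternating sums lie in $B_Y$. They showed that the BPBp of $(\ell_\infty^n,Y)$ amounts to the following: vectors of the family that are almost normed by a common functional can be moved into a face of $B_Y$ without destroying those constraints. This is the idea that we use, and it works for any polytope.

It also suggests why sums should behave badly. For $n=3$ the only relation to be respected is $y_4=y_1-y_2+y_3$. In $Y\oplus_1\R$ the components in $Y$ may have different norms $\lambda_i$, and after normalization they satisfy
$$
\lambda_4y_4=\lambda_1y_1-\lambda_2y_2+\lambda_3y_3 .
$$
So the BPBp for the sum requires that $Y$ can flatten quadrilaterals, while the BPBp for $Y$ only concerns parallelograms. The main task is to build a range that flattens the figures coming from $X$ and no others. We do it by adding a Euclidean summand and placing one prescribed face at each of finitely many close levels. We then take a $c_0$-sum of such finite-dimensional spaces, a device that comes from \cite[Section 4]{ACKLM}.

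All spaces in this paper are \emph{real} and nonzero. A \emph{polyhedral space} is a finite-dimensional normed space whose unit ball has finitely many extreme points, called vertices.

\section{The approximate hyperplane sum property for a polyhedral space}

In this section we extend the characterization of \cite{AD} from the cube to any polyhedral domain. We first fix some notation.

Let $X$ be a polyhedral space. A \emph{face} of $B_X$ is a set of the form $F=\{x\in B_X: f(x)=1\}$ with $f\in S_{X^*}$. There are finitely many faces, and each one is the convex hull of the vertices that it contains. For every face $F$ we fix one such functional $f_F$, and we denote by $b_F$ the average of the vertices of $F$. A \emph{facet} is a face that spans $X$. Since $f_F=1$ on $F$, an affine mapping defined on $F$ extends to a linear mapping on the span of $F$.

A subset $K$ of $B_Y$ will be called \emph{$\gamma$-flat} if some $y^*\in B_{Y^*}$ satisfies $y^*(y)>1-\gamma$ for all $y\in K$. By the Hahn-Banach theorem, for every nonempty convex set $K\subset S_Y$ there is $y^*\in S_{Y^*}$ with $y^*=1$ on $K$.

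\begin{definition}\label{def-AHSp}
Let $X$ be a polyhedral space and $F$ a face of $B_X$. A Banach space $Y$ has the AHSp-$(X,F)$ if for every $\eps>0$ there is $\gamma>0$ with the following property. Whenever $T\in B_{L(X,Y)}$ and $T(F)$ is $\gamma$-flat, there is an affine mapping $\varphi:F\to S_Y$ such that
$$
\|\varphi(x)-Tx\|<\eps\qquad (x\in F).
$$
If this holds for every face $F$, we say that $Y$ has the \emph{approximate hyperplane sum property for $X$} (AHSp-$X$).
\end{definition}

\begin{remark}
Let $v_1,\dots,v_n$ be the basis of $\ell_\infty^n$ used in \cite{AD}, and $F$ the smallest face containing $v_1,\dots,v_m$. The vertices of $F$ are the alternating sums of odd length of these $m$ vectors. So $\varphi$ is just a family $(z_i)_{i\le m}$ lying in a face of $B_Y$ together with its alternating sums. By Theorem \ref{teo-char} below and \cite[Theorem 3.3]{AD}, our AHSp-$\ell_\infty^n$ is equivalent to the property of the same name in \cite{AD}.
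\end{remark}

The mapping $\varphi$ is not required to extend to an operator of norm one. The next lemma shows that this can be arranged afterwards. As in the proof of \cite[Theorem 4.2]{AD}, one makes room by shrinking and adding a multiple of a fixed vector.

\begin{lemma}\label{le-ext}
For every polyhedral space $X$ there is $C>0$ with the following property. If $F$ is a face of $B_X$, $T\in B_{L(X,Y)}$, and $\varphi:F\to S_Y$ is affine with $\|\varphi(x)-Tx\|\le\eps$ on $F$, then there is $S\in S_{L(X,Y)}$ such that $S(F)\subset S_Y$ and $\|S-T\|\le C\eps$.
\end{lemma}

\begin{proof}
It suffices to find $C$ for a fixed face $F$. Let $P$ be a linear projection of $X$ onto the span of $F$, and take $M>0$ with $P(B_X)\subset M\co(F\cup-F)$. Let $L$ be the linear extension of $\varphi$ to that span and put $T_1=T+(L-T)P$. Then $T_1=\varphi$ on $F$ and $\|T_1-T\|\le M\eps$.

Choose $0\le\rho<1$ such that $|f_F(v)|\le\rho$ for each vertex $v\notin F\cup-F$. We define
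$$
\delta=\min\Big\{1,\frac{M\eps}{1-\rho}\Big\},\qquad Sx=(1-\delta)T_1x+\delta f_F(x)\varphi(b_F).
$$
For $x\in F$ we have $Sx=\varphi((1-\delta)x+\delta b_F)\in S_Y$. For a vertex $v\notin F\cup -F$ we have $\|Sv\|\le(1-\delta)(1+M\eps)+\delta\rho\le1$. Hence $\|S\|=1$. Finally, $\|S-T\|\le M\eps+2\delta\le 3M\eps/(1-\rho)$.
\end{proof}

We also need a standard compactness fact (compare \cite[Section 3]{AAGM}).

\begin{lemma}\label{le-slice}
Let $E$ be a finite-dimensional normed space and $\eps,\gamma>0$. There is $\eta>0$ such that, for each $g\in B_{E^*}$ with $\|g\|>1-\eta$, some $f\in S_{E^*}$ satisfies $\|f-g\|<\gamma$ and
$$
x\in B_E,\quad g(x)>1-\eta\quad\Longrightarrow\quad \dist\big(x,\{u\in B_E:f(u)=1\}\big)<\eps .
$$
\end{lemma}

\begin{proof}
Otherwise, take a functional $g_m$ for which the statement fails with $\eta=1/m$, and let $f\in S_{E^*}$ be the limit of a subsequence. Along it, for large $m$, there are $x_m\in B_E$ with $g_m(x_m)>1-1/m$ at distance at least $\eps$ from $\{u\in B_E:f(u)=1\}$. But every cluster point of $(x_m)$ belongs to this set.
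\end{proof}

\begin{theorem}\label{teo-char}
Let $X$ be a polyhedral space and $Y$ a Banach space. The pair $(X,Y)$ has the BPBp if and only if $Y$ has the AHSp-$X$.
\end{theorem}

\begin{proof}
Assume that $(X,Y)$ has the BPBp and let $F$ be a face of $B_X$. Take $0<\eps<1$ smaller than the distance from $b_F$ to any face not containing $b_F$, and let $\eta<\eps$ be given by the BPBp. Suppose that $T\in B_{L(X,Y)}$ and that $T(F)$ is $\eta$-flat. Then $\|T\|\ge\|Tb_F\|>1-\eta$. The BPBp, applied to $T/\|T\|$ and $b_F$, gives $S\in S_{L(X,Y)}$ and $u_0\in S_X$ with
$$
\|Su_0\|=1,\qquad\|u_0-b_F\|<\eps,\qquad\|S-T\|<2\eps .
$$
Choose $y^*\in S_{Y^*}$ with $y^*(Su_0)=1$. The face $\{x\in B_X:y^*(Sx)=1\}$ contains $u_0$. So it contains $b_F$, and hence all of $F$. Thus $\varphi=S|_F$ takes values in $S_Y$, and $Y$ has the AHSp-$(X,F)$.

Assume now that $Y$ has the AHSp-$X$ and fix $0<\eps<1$. Let $C$ be as in Lemma \ref{le-ext}, let $\gamma$ satisfy Definition \ref{def-AHSp} for $\eps/(2C)$ and all the faces, and let $\eta<\eps$ be given by Lemma \ref{le-slice} for $X$, $\eps$ and $\gamma$. Suppose that $T\in S_{L(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta$. Take $y^*\in S_{Y^*}$ with $y^*(Tx_0)=\|Tx_0\|$. Lemma \ref{le-slice}, applied to $g=y^*\circ T$, provides a face $F$ on which $g>1-\gamma$ and a point $u_0\in F$ with $\|u_0-x_0\|<\eps$. So $T(F)$ is $\gamma$-flat. By the assumption and Lemma \ref{le-ext}, there is $S\in S_{L(X,Y)}$ with $\|S-T\|<\eps$ and $S(F)\subset S_Y$. In particular $\|Su_0\|=1$.
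\end{proof}

The last lemma of this section says that it is enough to reach the cone generated by a face of $B_Y$.

\begin{lemma}\label{le-cone}
Let $G$ be a nonempty convex set, $0<\eps<1/2$ and $y^*\in B_{Y^*}$. Assume that $T:G\to B_Y$ and $L:G\to Y$ are affine and that
$$
\|Tx\|\ge1-\eps,\qquad\|Lx-Tx\|\le\eps,\qquad y^*(Lx)=\|Lx\|\qquad(x\in G).
$$
Then there is an affine mapping $\varphi:G\to S_Y$ with $\|\varphi(x)-Tx\|\le5\eps$ on $G$.
\end{lemma}

\begin{proof}
We have $0<1-2\eps\le\|Lx\|\le1+\eps$ on $G$. Normalizing one of these vectors we get $y_0\in S_Y$ with $y^*(y_0)=1$. The mapping
$$
\varphi(x)=\frac{Lx+\big(1+\eps-y^*(Lx)\big)y_0}{1+\eps}
$$
is affine and satisfies $\|\varphi(x)\|\le1=y^*(\varphi(x))$. Also $\|\varphi(x)-Lx\|\le\eps+3\eps$.
\end{proof}

\section{A characterization of the spaces $W$ such that the Bishop-Phelps-Bollob\'as property passes from $(X,Y)$ to $(W,Y)$}

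The main result of this section compares two polyhedral domains in terms of the following notion.

\begin{definition}
Let $X$ and $W$ be polyhedral spaces. A face $G$ of $B_W$ \emph{lifts to $X$} if there are $U\in B_{L(X,W)}$ and an affine mapping $s:G\to B_X$ such that $U(s(w))=w$ for every $w\in G$.
\end{definition}

In that case the set $F=\{x\in B_X:f_G(Ux)=1\}$ is a face of $B_X$, and
\begin{equation}\label{eq-lift}
s(G)\subset F,\qquad U(F)=G .
\end{equation}
A face consisting of one point always lifts, by means of an operator of rank one.

We isolate two lemmas. The first one produces a norm whose sphere has no segments outside some prescribed sets.

\begin{lemma}\label{le-faces}
Let $Z$ be a finite-dimensional normed space and $0<\eps<1$. Let $K_1,\dots,K_N$ be nonempty compact convex subsets of $(1+\frac\eps2)B_Z$, and let $\phi_1,\dots,\phi_N\in S_{Z^*}$ satisfy
$$
\phi_j=1\ \text{ on }K_j,\qquad|\phi_j|<1\ \text{ on }K_i\quad(i\ne j).
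$$
Then there is another norm on $Z$ such that the resulting space $Y$ has the following properties.
\begin{enumerate}
\item[a)] $(1-\eps)B_Z\subset B_Y\subset(1+\eps)B_Z$.
\item[b)] $K_j\subset S_Y$ for every $j$.
\item[c)] Every convex subset of $S_Y$ with more than one point is contained in $K_j$ or in $-K_j$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Euclidean norm $\|\cdot\|_2$ on $Z$. If $\tau_0>0$ is small, the strictly convex norm $q(z)=\|z\|/(1+\eps)+\tau_0\|z\|_2$ is at most $1$ on $(1+\frac\eps2)B_Z$.

Each $K_j$ is the intersection of a sequence of closed Euclidean balls, say with centers $a_{jm}$ and radii $r_{jm}$. We put
$$
\rho_j(z)=\sum_{m=1}^\infty\frac{\max\{0,\|z-a_{jm}\|_2^2-r_{jm}^2\}}{2^m(1+\|a_{jm}\|_2^2)}\qquad(z\in Z).
$$
The series converges uniformly on bounded sets. So $\rho_j$ is convex, continuous and nonnegative, and it vanishes on $K_j$.

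We claim that a convex set $K$ with more than one point on which $\rho_j$ is affine is contained in $K_j$. Indeed, all the summands are convex, so all of them are affine on $K$. If $z\in K\setminus K_j$, some summand is positive at $z$. That summand is strictly convex on a short segment of $K$ starting at $z$, which is a contradiction.

By compactness there is $\tau>0$ such that, for every $j$, we have $\tau\rho_j\le\eps$ on $B_Z$, and $\phi_j+\tau\rho_j\le1$ on $-K_j$ and on $K_i\cup-K_i$ for $i\ne j$. The set
$$
B=\big\{z\in Z:\ q(z)\le1,\ \ \phi_j(\theta z)+\tau\rho_j(\theta z)\le1\ \text{ for }j\le N,\ \theta=\pm1\big\}
$$
is closed, convex and symmetric, and $(1-\eps)B_Z\subset B\subset(1+\eps)B_Z$. So it is the unit ball of a space $Y$ satisfying a). Each $K_j$ is contained in $B$ and $\phi_j\le1$ on $B$, which gives b).

Let $K\subset S_Y$ be convex with more than one point, and take $z$ in its relative interior. One of the finitely many continuous convex functions that define $B$ equals $1$ at $z$. It is at most $1$ on $K$, so it is constant on $K$. It cannot be $q$, by strict convexity. Hence some $\rho_j$ is affine on $K$ or on $-K$, and the claim gives c).
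\end{proof}

The second lemma shows that a Euclidean summand allows us to separate sets that overlap.

\begin{lemma}\label{le-levels}
Let $W$ be a normed space, $H$ a Euclidean space and $Z=W\oplus_2H$. For $h\in B_H$ write $c(h)=(1-\|h\|^2)^{1/2}$.
\begin{enumerate}
\item[1)] If $F$ is a nonempty convex set and $\varphi:F\to S_Z$ is affine, there are $h\in B_H$ and an affine mapping $\psi:F\to S_W$ such that $\varphi(x)=(c(h)\psi(x),h)$ on $F$.
\item[2)] For $f\in S_{W^*}$ and $h\in B_H$, the functional $\phi(w,h')=c(h)f(w)+\langle h',h\rangle$ has norm one. If $w\in S_W$, then $\phi(c(h)w,h)=1$ provided that $f(w)=1$, and $|\phi(c(h')w,h')|<1$ for all $h'\in B_H$ with $\|h'\|\ne\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=(\varphi_1,\varphi_2)$. The convex functions $\|\varphi_1\|^2$ and $\|\varphi_2\|^2$ have constant sum, so both are affine. Since $H$ is Euclidean, $\varphi_2$ is a constant $h$, and then $\|\varphi_1\|=c(h)$. Take $\psi=\varphi_1/c(h)$, or any constant in $S_W$ if $c(h)=0$. This proves 1).

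The first two assertions in 2) are clear. For the third one, note that $|\phi(c(h')w,h')|\le c(h)c(h')+\|h\|\|h'\|$, and this is the inner product of two different unit vectors of $\ell_2^2$.
\end{proof}

\begin{proposition}\label{pro-Yk}
Let $X$ and $W$ be polyhedral spaces, $n=\dim X$ and $Z=W\oplus_2\ell_2^{n+1}$. Denote by $\mathcal A$ the set of pairs $(F,S)$, where $F$ is a face of $B_X$, $S\in B_{L(X,Z)}$ and $S(F)\subset S_Z$. For each integer $k\ge2$ there is another norm on $Z$ such that the resulting space $Y_k$ satisfies the following.
\begin{enumerate}
\item[a)] $(1-\frac1k)B_Z\subset B_{Y_k}\subset(1+\frac1k)B_Z$.
\item[b)] For each $(F,S)\in\mathcal A$ there is an affine mapping $\varphi:F\to S_{Y_k}$ with $\|\varphi(x)-Sx\|_Z\le2/k$ on $F$.
\item[c)] If $K\subset S_{Y_k}$ is convex and has more than one point, there are $(F,S)\in\mathcal A$ and an injective affine mapping $\varphi:F\to Z$ such that $K\subset\varphi(F)$ and $\|\varphi(x)-Sx\|_Z\le1/k$ on $F$.
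\end{enumerate}
\end{proposition}

\begin{proof}
By compactness there are $(F_1,S_1),\dots,(F_N,S_N)\in\mathcal A$ such that each $(F,S)\in\mathcal A$ satisfies $F=F_j$ and $\|S-S_j\|\le1/k$ for some $j$. Apply Lemma \ref{le-levels} to each $S_j|_{F_j}$ and move the Euclidean components slightly. We obtain affine mappings $\psi_j:F_j\to S_W$ and vectors $h_j\in B_{\ell_2^{n+1}}$, with pairwise different norms, such that
$$
\big\|(c(h_j)\psi_j(x),h_j)-S_jx\big\|_Z\le\frac1{2k}\qquad(x\in F_j).
$$
Take $f_j\in S_{W^*}$ with $f_j=1$ on $\psi_j(F_j)$, and let $\phi_j$ be the functional associated to $f_j$ and $h_j$ in Lemma \ref{le-levels}. Let $J_j:X\to\ell_2^{n+1}$ be an injective linear mapping whose range is orthogonal to $h_j$. For $t>0$ we put
$$
\varphi_j(x)=\big(c(h_j)\psi_j(x),\,h_j+tJ_jx\big)\quad(x\in F_j),\qquad K_j=\varphi_j(F_j).
$$
Each $\varphi_j$ is affine and injective, and $\phi_j=1$ on $K_j$. If $t$ is small enough, then $K_j\subset(1+\frac1{2k})B_Z$, $\|\varphi_j(x)-S_jx\|_Z\le1/k$ on $F_j$, and $|\phi_j|<1$ on $K_i$ for $i\ne j$.

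Let $Y_k$ be the space given by Lemma \ref{le-faces} for $\eps=1/k$. Then a) and b) hold. So does c), with either $(F_j,S_j)$ and $\varphi_j$, or $(F_j,-S_j)$ and $-\varphi_j$.
\end{proof}

\begin{theorem}\label{teo-comp}
Let $X$ and $W$ be polyhedral spaces. The following assertions are equivalent.
\begin{enumerate}
\item[1)] For every Banach space $Y$, if $(X,Y)$ has the BPBp then so does $(W,Y)$.
\item[2)] Every facet of $B_W$ lifts to $X$.
\end{enumerate}
Moreover, there is a space $Y(X,W)$, which is a $c_0$-sum of finite-dimensional spaces, such that $(X,Y(X,W))$ has the BPBp and, for each face $G$ of $B_W$, the space $Y(X,W)$ has the AHSp-$(W,G)$ only if $G$ lifts to $X$.
\end{theorem}

\begin{proof}
2) $\Rightarrow$ 1) Let $G$ be a face of $B_W$. It is contained in a facet, so it lifts to $X$. Take $U$, $s$ and $F$ as in \eqref{eq-lift}. Assume that $(X,Y)$ has the BPBp. Given $\eps>0$, let $\gamma$ be given by the AHSp-$(X,F)$ of $Y$ (Theorem \ref{teo-char}).

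If $T\in B_{L(W,Y)}$ and $T(G)$ is $\gamma$-flat, then $TU\in B_{L(X,Y)}$ and $TU(F)$ is $\gamma$-flat. So there is an affine mapping $\varphi:F\to S_Y$ with $\|\varphi(x)-TUx\|<\eps$ on $F$. Then $\varphi\circ s:G\to S_Y$ is affine and $\|\varphi(s(w))-Tw\|<\eps$ on $G$. Hence $Y$ has the AHSp-$W$, and Theorem \ref{teo-char} gives 1).

By Theorem \ref{teo-char}, the implication 1) $\Rightarrow$ 2) follows from the last assertion. To prove that assertion, let $Y=Y(X,W)$ be the $c_0$-sum of the spaces $Y_k$, $k\ge2$, of Proposition \ref{pro-Yk}. We refer to conditions a), b) and c) there.

\smallskip
\emph{Step 1. For each face $F$ of $B_X$ and each $\eps>0$, a single number $\gamma$ satisfies Definition \ref{def-AHSp} for all the spaces $Y_k$.}

Assume the contrary. Then there are integers $k_m$ and operators $T_m\in B_{L(X,Y_{k_m})}$ such that $T_m(F)$ is $\frac1m$-flat in $Y_{k_m}$, and no affine mapping from $F$ into $S_{Y_{k_m}}$ is within $\eps$ of $T_m$ on $F$. By a), after passing to a subsequence, $(T_m)$ converges to some $T\in L(X,Z)$, and either $(k_m)$ is constant or $k_m\to\infty$.

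If $k_m=k$ for all $m$, then $T(F)\subset S_{Y_k}$, and $T|_F$ contradicts the choice of $T_m$ for large $m$. If $k_m\to\infty$, then $(F,T)\in\mathcal A$ by a). So b) provides affine mappings from $F$ into $S_{Y_{k_m}}$ that converge uniformly to $T|_F$. Since $\|\cdot\|_{Y_k}\le2\|\cdot\|_Z$, this is again a contradiction.

\smallskip
\emph{Step 2. The pair $(X,Y)$ has the BPBp.}

Let $F$, $\eps$ and $\gamma$ be as in Step 1, and let $r$ be the number of vertices of $F$. Suppose that $T=(T_k)\in B_{L(X,Y)}$ and that $T(F)$ is $\frac\gamma r$-flat. Then $\|Tb_F\|>1-\gamma/r$, so there are $k$ and $y^*\in S_{Y_k^*}$ with $y^*(T_kb_F)>1-\gamma/r$. For each vertex $v$ of $F$,
$$
1-y^*(T_kv)\le r\big(1-y^*(T_kb_F)\big)<\gamma .
$$
Thus $T_k(F)$ is $\gamma$-flat. Replace the $k$-th coordinate of $T|_F$ by the mapping given by Step 1 and keep the other coordinates. We get an affine mapping from $F$ into $S_Y$ within $\eps$ of $T$. So $Y$ has the AHSp-$X$, and Theorem \ref{teo-char} applies.

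\smallskip
\emph{Step 3. If $Y$ has the AHSp-$(W,G)$, then $G$ lifts to $X$.}

We may assume that $G$ has more than one point. Let $R_k:W\to Y$ be the operator whose $k$-th coordinate is $w\mapsto(1-\frac1k)(w,0)$ and whose other coordinates vanish. By a), $\|R_k\|\le1$, and the functional $(w,h)\mapsto f_G(w)/(1+\frac1k)$ belongs to $B_{Y_k^*}$. It shows that $R_k(G)$ is $\frac2k$-flat. By assumption, there are affine mappings $\xi_k:G\to S_Y$ such that
$$
\sup_{w\in G}\|\xi_k(w)-R_kw\|\longrightarrow0 .
$$
For large $k$ all the coordinates of $\xi_k(w)$ other than the $k$-th one have norm less than $1/2$. So the $k$-th coordinate $\zeta_k$ of $\xi_k$ maps $G$ into $S_{Y_k}$. Also $\zeta_k(w)\to(w,0)$ in $Z$ for each $w\in G$. In particular, $\zeta_k(G)$ has more than one point for large $k$.

By c) there are $(F_k,S_k)\in\mathcal A$ and injective affine mappings $\varphi_k$ on $F_k$ with $\zeta_k(G)\subset\varphi_k(F_k)$ and $\|\varphi_k(x)-S_kx\|_Z\le1/k$ on $F_k$. The mappings $s_k=\varphi_k^{-1}\circ\zeta_k:G\to B_X$ are affine and
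$$
\|S_k(s_k(w))-\zeta_k(w)\|_Z\le\frac1k\qquad(w\in G).
$$
A subsequence of $(S_k,s_k)$ converges to a pair $(S,s)$, where $S\in B_{L(X,Z)}$, $s:G\to B_X$ is affine and $S(s(w))=(w,0)$ on $G$. The first component $U$ of $S$ shows that $G$ lifts to $X$.
\end{proof}

\begin{remark}\label{re-dim}
Suppose that a facet $G$ of $B_W$ lifts to $X$ by means of $U$. Then $U$ is onto, so $\dim W\le\dim X$. If the dimensions are equal, $U$ is invertible and $U^{-1}(G)$ is a facet of $B_X$, by \eqref{eq-lift}. If in addition $B_W=\co(G\cup-G)$, then $U(B_X)=B_W$, that is, $U$ is an isometry.
\end{remark}

\begin{corollary}
Let $X$ and $W$ be polyhedral spaces such that $(X,Y)$ and $(W,Y)$ have the BPBp for the same Banach spaces $Y$. Then $X$ and $W$ are isometric.
\end{corollary}

\begin{proof}
By Theorem \ref{teo-comp} and Remark \ref{re-dim} the dimensions are equal. Let $\nu(X)$ be the minimum of $\vol(B_X)/\vol(\co(F\cup\{0\}))$ over the facets $F$ of $B_X$, and define $\nu(W)$ likewise. Take a facet $G$ of $B_W$ that realizes $\nu(W)$ and an operator $U$ by means of which it lifts to $X$. Using the facet $U^{-1}(G)$ we get
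$$
\nu(X)\le\frac{\vol(U(B_X))}{\vol(\co(G\cup\{0\}))}\le\frac{\vol(B_W)}{\vol(\co(G\cup\{0\}))}=\nu(W).
$$
By symmetry $\nu(W)\le\nu(X)$. So the convex bodies $U(B_X)\subset B_W$ have the same volume, and hence they coincide.
\end{proof}

The AHSp-$\ell_\infty^{n+1}$ implies the AHSp-$\ell_\infty^n$ \cite[Remark 2.10]{AD}. By Theorem \ref{teo-comp} and Remark \ref{re-dim}, the converse fails for every $n$.

\begin{corollary}
For each $n\in\N$ there is a Banach space $Y$ such that $(\ell_\infty^n,Y)$ has the BPBp and $(\ell_\infty^{n+1},Y)$ does not. The same holds for $\ell_1^n$ and $\ell_1^{n+1}$.
\end{corollary}

\section{Examples of sums failing the Bishop-Phelps-Bollob\'as property}

A norm $|\cdot|_a$ on $\R^2$ is \emph{absolute} if $|(s,t)|_a=|(|s|,|t|)|_a$ and $|(1,0)|_a=|(0,1)|_a=1$. Such a norm is nondecreasing in $|s|$ and in $|t|$, and it dominates the maximum norm. The space $Y_1\oplus_aY_2$ is the product with the norm $|(\|y_1\|,\|y_2\|)|_a$.

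Let $F$ be a facet of the unit ball of a polyhedral space $X$, and let $g\in X^*$ be strictly positive on $F$. The set
$$
G_g=\{x/g(x):x\in F\}
$$
is the section by $\{g=1\}$ of the cone generated by $F$. It is a polytope whose vertices are the points $v/g(v)$, with $v$ a vertex of $F$. We denote by $W_g$ the linear space $X$ with the norm $\|\cdot\|_g$ whose unit ball is $\co(G_g\cup-G_g)$. Then $G_g$ is a facet of $B_{W_g}$, and $\|x\|_g=g(x)$ for $x\in F$.

All our counterexamples come from the next result.

\begin{proposition}\label{pro-sum}
With the previous notation, let $|\cdot|_a$ be an absolute norm. Assume that $\lambda>0$ and $x^*\in X^*$ satisfy the following conditions.
\begin{enumerate}
\item[i)] $|(\lambda\|v\|_g,x^*(v))|_a\le1$ for every vertex $v$ of $B_X$.
\item[ii)] There are $\alpha,\beta\ge0$ such that $\alpha|s|+\beta|t|\le|(s,t)|_a$ on $\R^2$ and $\alpha\lambda g+\beta x^*=1$ on $F$.
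\item[iii)] $|x^*|<1$ on $F$.
\end{enumerate}
If $X$ is not isometric to $W_g$, then $Y=Y(X,W_g)$ satisfies that $(X,Y)$ has the BPBp and $(X,Y\oplus_a\R)$ does not.
\end{proposition}

\begin{proof}
The pair $(X,Y)$ has the BPBp by Theorem \ref{teo-comp}. Assume that $(X,Y\oplus_a\R)$ has it too. We will show that $Y$ has the AHSp-$(W_g,G_g)$. Then $G_g$ lifts to $X$ by Theorem \ref{teo-comp}, and $X$ is isometric to $W_g$ by Remark \ref{re-dim}, which is a contradiction.

Fix $0<\eps<1/2$ and choose $\delta>0$ such that
$$
\delta\le\eps\lambda\min_Fg,\qquad\delta\le1-\max_F|x^*| .
$$
Let $\gamma\le\eps$ be the number given for $\delta$ by the AHSp-$(X,F)$ of $Y\oplus_a\R$. Suppose that $T\in B_{L(W_g,Y)}$ and $y^*\in B_{Y^*}$ satisfy $y^*(Tw)>1-\gamma$ on $G_g$. We define
$$
\widetilde Tx=(\lambda Tx,x^*(x))\qquad(x\in X).
$$
By i), $\widetilde T\in B_{L(X,Y\oplus_a\R)}$ and $\lambda g\le1$ on $F$. By ii) and iii), $0<\alpha\le1$ and the functional $(y,t)\mapsto\alpha y^*(y)+\beta t$ has norm at most one. For $x\in F$, its value at $\widetilde Tx$ is greater than
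$$
\alpha\lambda(1-\gamma)g(x)+\beta x^*(x)=1-\gamma\alpha\lambda g(x)\ge1-\gamma .
$$
So $\widetilde T(F)$ is $\gamma$-flat. Hence there is an affine mapping $\varphi=(\varphi_1,\varphi_2)$ from $F$ into the unit sphere of $Y\oplus_a\R$ with $\|\varphi(x)-\widetilde Tx\|<\delta$ on $F$.

Take a functional $(y,t)\mapsto z^*(y)+\beta't$ of norm one that equals $1$ on $\varphi(F)$. Since $|\beta'|\le1$ and $|\varphi_2|<1$ on $F$, we have $z^*\ne0$. Replacing $\varphi_1(x)$ by any vector of the same norm does not change the norm of $\varphi(x)$. Therefore
$$
z^*(\varphi_1(x))=\|z^*\|\,\|\varphi_1(x)\|\qquad(x\in F).
$$
Let $L:X\to Y$ be the linear extension of $\varphi_1/\lambda$. For $w=x/g(x)\in G_g$ we obtain
$$
\frac{z^*}{\|z^*\|}(Lw)=\|Lw\|,\qquad\|Lw-Tw\|\le\frac{\delta}{\lambda g(x)}\le\eps,\qquad\|Tw\|\ge1-\eps .
$$
By Lemma \ref{le-cone} there is an affine mapping from $G_g$ into $S_Y$ within $5\eps$ of $T$, as we wanted.
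\end{proof}

\begin{theorem}\label{teo-abs}
For an absolute norm $|\cdot|_a$ the following assertions are equivalent.
\begin{enumerate}
\item[1)] $(X,Y_1\oplus_aY_2)$ has the BPBp whenever $(X,Y_1)$ and $(X,Y_2)$ have it.
\item[2)] $(X,Y\oplus_a\R)$ has the BPBp whenever $\dim X=2$ and $(X,Y)$ has it.
\item[3)] $|\cdot|_a$ is the maximum norm.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication 3) $\Rightarrow$ 1) is \cite[Corollary 2.5]{ACKLM}. Also 1) $\Rightarrow$ 2), because $(X,\R)$ has the BPBp by the theorem of Bollob\'as.

Assume that 3) fails. Then $\lambda=1/|(1,1)|_a$ belongs to $[\frac12,1)$. Let $X$ be $\R^2$ with the unit ball
$$
\co\Big\{\pm e_1,\ \pm e_2,\ \pm\frac{e_1-e_2}{2\lambda}\Big\},
$$
which is a hexagon. Take the facet $F=[e_1,e_2]$, the functional $g(x)=x(1)+x(2)$ and $x^*=\lambda g$. Then $W_g=\ell_1^2$, which is not isometric to $X$.

Condition i) of Proposition \ref{pro-sum} holds, since the pair appearing there is $(\lambda,\pm\lambda)$ or $(1,0)$. Condition ii) holds with the coefficients of a supporting functional of the unit ball of $|\cdot|_a$ at $(\lambda,\lambda)$, which can be taken nonnegative. Condition iii) is clear. So 2) fails.
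\end{proof}

For most polyhedral domains one space $Y$ serves for all the $\ell_p$-sums. The next result applies, for instance, to every polygon with at least six vertices.

\begin{corollary}
Let $X$ be a polyhedral space whose unit ball has a facet $F$ with $B_X\ne\co(F\cup-F)$. There is a Banach space $Y$ such that $(X,Y)$ has the BPBp and $(X,Y\oplus_p\R)$ fails it for every $1\le p<\infty$.
\end{corollary}

\begin{proof}
Take $g=f_F$. The ball of $X$ has more vertices than the ball of $W_g$, so these spaces are not isometric. Choose $0<\lambda<1$ such that $\lambda\|v\|_g+|g(v)|\le1$ for each vertex $v\notin F\cup-F$. Given $p$, put $\mu=(1-\lambda^p)^{1/p}$ and $x^*=\mu g$. Then conditions i), ii) and iii) of Proposition \ref{pro-sum} hold for the $\ell_p$-norm, with $\alpha=\lambda^{p-1}$ and $\beta=\mu^{p-1}$. The space $Y(X,W_g)$ does not depend on $p$.
\end{proof}

For $\ell_1$-sums the functional $g$ can be chosen freely, and this leads to a complete answer for polyhedral domains. The implication 1) $\Rightarrow$ 2) below is the finite-dimensional analogue of the result in \cite{AAG} mentioned in the introduction.

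\begin{theorem}\label{teo-l1}
Let $X$ be an $n$-dimensional polyhedral space. The following assertions are equivalent.
\begin{enumerate}
\item[1)] $X$ is isometric to $\ell_1^n$.
\item[2)] $(X,Y_1\oplus_1Y_2)$ has the BPBp whenever $(X,Y_1)$ and $(X,Y_2)$ have it.
\item[3)] $(X,Y\oplus_1\R)$ has the BPBp whenever $(X,Y)$ has it.
\end{enumerate}
In particular, 3) fails for $X=\ell_\infty^n$ when $n\ge3$.
\end{theorem}

\begin{proof}
1) $\Rightarrow$ 2) We use Theorem \ref{teo-char}. A face $F$ of $B_{\ell_1^n}$ is a simplex with vertices $v_i\in\{e_i,-e_i\}$, where $i$ runs over a set $A\subset\{1,\dots,n\}$. Fix $0<\eps<1/4$, and let $\gamma<1$ satisfy Definition \ref{def-AHSp} for $\eps$, for both $Y_1$ and $Y_2$, and for all the faces.

Suppose that $T=(T_1,T_2)\in B_{L(\ell_1^n,Y_1\oplus_1Y_2)}$ and that $T(F)$ is $\eps\gamma$-flat. Then there are $y_j^*\in B_{Y_j^*}$ such that
$$
\|T_jv_i\|-y_j^*(T_jv_i)<\eps\gamma\qquad(i\in A,\ j=1,2).
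$$
Put $A_j=\{i\in A:\|T_jv_i\|\ge\eps\}$ and $u_{ij}=T_jv_i/\|T_jv_i\|$ for $i\in A_j$, so that $y_j^*(u_{ij})>1-\gamma$. If $A_j\ne\emptyset$, consider the operator of norm one that maps $v_i$ to $u_{ij}$ for $i\in A_j$ and $e_i$ to $0$ for $i\notin A_j$. The AHSp-$\ell_1^n$ of $Y_j$ gives $z_{ij}\in S_{Y_j}$ and $z_j^*\in S_{Y_j^*}$ with
$$
\|z_{ij}-u_{ij}\|<\eps,\qquad z_j^*(z_{ij})=1\qquad(i\in A_j).
$$
If $A_j=\emptyset$, put $z_j^*=0$.

Let $L$ be the affine mapping on $F$ such that the $j$-th component of $Lv_i$ is $\|T_jv_i\|z_{ij}$ if $i\in A_j$, and $0$ otherwise. Then $\|Lx-Tx\|\le2\eps$ on $F$. The functional $z^*=(z_1^*,z_2^*)$ has norm at most one and satisfies $z^*(Lx)=\|Lx\|$ at the vertices of $F$, hence on all of $F$. By Lemma \ref{le-cone} there is an affine mapping from $F$ into the unit sphere of $Y_1\oplus_1Y_2$ within $10\eps$ of $T$.

2) $\Rightarrow$ 3) follows from the theorem of Bollob\'as.

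3) $\Rightarrow$ 1) Fix a facet $F$ of $B_X$ and let $g\in X^*$ be strictly positive on $F$. Choose $\lambda>0$ so small that $\lambda g\le1$ on $F$ and
$$
\lambda\|v\|_g+|f_F(v)|+\lambda|g(v)|\le1
$$
for every vertex $v\notin F\cup-F$. Then $x^*=f_F-\lambda g$ satisfies i), ii) and iii) of Proposition \ref{pro-sum} for the $\ell_1$-norm, with $\alpha=\beta=1$. In view of 3), we conclude that $X$ is isometric to $W_g$ for \emph{every} such $g$.

For a polyhedral space $E$, let $Q(E)$ be the set of quotients $|c_1/c_2|$, where $\sum_{i=1}^rc_iv_i=0$ is a nontrivial relation and $v_1,\dots,v_r$ is a minimal linearly dependent family of vertices of $B_E$. Each such family has only one relation up to a factor, and its coefficients are nonzero. So $Q(E)$ is finite, and it is clearly invariant under isometries.

Assume that $F$ has more than $n$ vertices. Choose among them a minimal dependent family $v_1,\dots,v_r$, with relation $\sum_ic_iv_i=0$. The vectors $v_i/g(v_i)$ form a minimal dependent family of vertices of $B_{W_g}$, with coefficients $c_ig(v_i)$. Hence
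$$
\Big|\frac{c_1}{c_2}\Big|\,\frac{g(v_1)}{g(v_2)}\in Q(W_g)=Q(X).
$$
But $v_1$ and $v_2$ are linearly independent, being different points of $F$. So $g(v_1)/g(v_2)$ takes infinitely many values as $g$ varies near $f_F$, which is a contradiction.

Therefore the vertices of $F$ form a basis of $X$. Then $W_{f_F}$ is isometric to $\ell_1^n$, and so is $X$.
\end{proof}

\section{An example of a space with the approximate hyperplane series property failing the approximate hyperplane property}

Lemma \ref{le-faces} also separates the two properties related to the domain $\ell_1$. We recall them in the real case.

A Banach space $Y$ has the AHSP \cite{AAGM} if for every $\eps>0$ there is $\eta>0$ such that, for every convex series $\sum_k\lambda_ky_k$ of elements of $S_Y$ with $\|\sum_k\lambda_ky_k\|>1-\eta$, there are $A\subset\N$ and a convex set $K\subset S_Y$ satisfying
\begin{equation}\label{eq-AHSP}
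\sum_{k\in A}\lambda_k>1-\eps,\qquad\dist(y_k,K)<\eps\quad(k\in A).
\end{equation}
It has the AHP \cite{CKLM} if there is a $1$-norming set $D\subset S_{Y^*}$ such that for every $\eps>0$ there is $\delta>0$ with the following property. For each $y^*\in D$ there is $z^*\in S_{Y^*}$ such that every $y\in S_Y$ with $y^*(y)>1-\delta$ is at distance less than $\eps$ from $\{z\in S_Y:z^*(z)=1\}$.

Thus the AHSP allows one to discard a set of small weight, and the AHP does not. In our example every face misses a vertex of a large simplex.

\begin{theorem}
There is a $c_0$-sum of finite-dimensional spaces that has the AHSP and fails the AHP.
\end{theorem}

\begin{proof}
For $n\ge2$ let $Z_n=\ell_1^n\oplus_2\R$. For $\sigma\in\{-1,1\}^n$, $i\le n$ and $h\in[-1,1]$ we write $\sigma(w)=\sum_l\sigma_lw(l)$ and
$$
K(\sigma,i,h)=\big\{(c(h)w,h):w\in\co\{\sigma_le_l:l\ne i\}\big\}\subset S_{Z_n},
$$
with $c(h)$ as in Lemma \ref{le-levels}. For each pair $(\sigma,i)$ choose finitely many levels $h$ such that the points $(c(h),h)$ form a $\frac1n$-net of the corresponding half circle. We do it so that the absolute values of all the chosen levels, over all the pairs, are different. By Lemma \ref{le-levels} with $f=\sigma$, the chosen sets $K(\sigma,i,h)$ satisfy the hypotheses of Lemma \ref{le-faces}. Let $Y_n$ be the space obtained for $\eps=n^{-2}$, and let $Y$ be the $c_0$-sum of the spaces $Y_n$.

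\smallskip
\emph{Step 1. The space $Y$ has the AHSP.}

Fix $0<\eps<1$. It suffices to find one number $\eta$ that gives \eqref{eq-AHSP} in all the spaces $Y_n$, for convex series of elements of $B_{Y_n}$. Indeed, a convex series in $B_Y$ with norm greater than $1-\eta$ has a coordinate $n$ with the same property. If $K_n\subset S_{Y_n}$ serves for that coordinate, then $K=\{y\in B_Y:y(n)\in K_n\}$ serves in $Y$.

For a fixed $n$, let $\eta_0$ be given by Lemma \ref{le-slice} for $Y_n$, $\eps$ and $\gamma=1$. Suppose that $y^*\in S_{Y_n^*}$ and $y^*(\sum_k\lambda_ky_k)>1-\eps\eta_0$. By Markov's inequality the set $A=\{k:y^*(y_k)>1-\eta_0\}$ has weight greater than $1-\eps$, and Lemma \ref{le-slice} gives \eqref{eq-AHSP}. So we only need one $\eta$ for all large $n$.

Take $r>0$ with $12\sqrt{2r}<\eps$, and let $\eta=r^2/2$ and $n\ge2/r$. Suppose that $y_k\in B_{Y_n}$ and $\|\sum_k\lambda_ky_k\|_{Y_n}>1-\eta$. The vectors $u_k=(w_k,t_k)=y_k/(1+n^{-2})$ belong to $B_{Z_n}$, and
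$$
\Big\|\sum_k\lambda_ku_k\Big\|_{Z_n}>1-\eta-2n^{-2}\ge1-r^2 .
$$
This norm is attained by a functional $\phi(w,t)=c(h)\sigma(w)+ht$. Choose $i\le n$ with $\sum_k\lambda_k|w_k(i)|\le1/n$, and put
$$
A=\big\{k:\ \phi(u_k)>1-r,\ |w_k(i)|\le n^{-1/2}\big\}.
$$
By Markov's inequality, $\sum_{k\in A}\lambda_k\ge1-r-n^{-1/2}>1-\eps$.

Let $k\in A$. The vectors $(\sigma(w_k),t_k)$ and $(\|w_k\|_1,t_k)$ lie in the Euclidean unit disc, and their inner products with $(c(h),h)$ exceed $1-r$. So both are within $\sqrt{2r}$ of $(c(h),h)$. Let $w_k'$ be obtained from $w_k$ by deleting the $i$-th coordinate and those with $\sigma_lw_k(l)<0$. Then
$$
\|w_k-w_k'\|_1\le\frac{\|w_k\|_1-\sigma(w_k)}2+n^{-1/2}\le\sqrt{2r}+n^{-1/2},
$$
and so $|\,\|w_k'\|_1-c(h)|\le2\sqrt{2r}+n^{-1/2}$. Since $w_k'$ lies in the cone generated by $\{\sigma_le_l:l\ne i\}$, the distance in $Z_n$ from $u_k$ to $K(\sigma,i,h)$ is at most $4\sqrt{2r}+2n^{-1/2}$.

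Let $h'$ be a level chosen for $(\sigma,i)$ with $(c(h'),h')$ within $1/n$ of $(c(h),h)$. Then $K=K(\sigma,i,h')$ is contained in $S_{Y_n}$. As $n^{-1/2}\le\frac12\sqrt{2r}$, the distance in $Z_n$ from $y_k$ to $K$ is at most
$$
4\sqrt{2r}+2n^{-1/2}+n^{-1}+n^{-2}\le6\sqrt{2r}.
$$
The distance in $Y_n$ is at most twice as large, which proves \eqref{eq-AHSP}.

\smallskip
\emph{Step 2. The space $Y$ fails the AHP.}

Assume that $D$ and $\delta$ satisfy the definition for $\eps=1/2$, and fix $n\ge2$ with $n>2/\delta$. For $l\le n$ let $u_l=c_l(e_l,0)$ be normalized in $Y_n$, so that $1-n^{-2}\le c_l\le1+n^{-2}$. We regard these vectors as elements of $Y$. Their average has norm at least
$$
\frac{1-n^{-2}}{1+n^{-2}}>1-2n^{-2}.
$$
So there are $y^*\in D$ and a sign $\theta$ such that $\theta y^*$ exceeds $1-2n^{-2}$ at the average. Then $y^*(\theta u_l)>1-2/n>1-\delta$ for every $l$. Hence there are vectors $z_l$ with $\|z_l-u_l\|<1/2$ whose convex hull is contained in $S_Y$.

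All the coordinates of the vectors $z_l$ other than the $n$-th one have norm less than $1/2$. So the convex hull of the $n$-th coordinates $z_l(n)$ is contained in $S_{Y_n}$. It has more than one point, because $\|u_1-u_2\|>1$. By Lemma \ref{le-faces} it is contained in some $\pm K(\sigma,i,h)$. Thus the $i$-th entry of the $\ell_1^n$-component of $z_i(n)$ vanishes, and
$$
1-n^{-2}\le c_i\le\|z_i(n)-u_i\|_{Z_n}<\frac{1+n^{-2}}2 .
$$
This is impossible for $n\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGM} M.D. Acosta, R.M. Aron, D. Garc\'{\i}a and M. Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008), 2780--2799.

\bibitem{AAG} M.D. Acosta, R.M. Aron and F.J. Garc\'{\i}a-Pacheco, \emph{The approximate hyperplane series property and related properties}, Banach J. Math. Anal. \textbf{11} (2017), 295--310.

\bibitem{ABGM} M.D. Acosta, J. Becerra-Guerrero, D. Garc\'{\i}a and M. Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for bilinear forms}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5911--5932.

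\bibitem{AD} M.D. Acosta and J.L. D\'avila, \emph{A basis of $\R^n$ with good isometric properties and some applications to denseness of norm attaining operators}, arXiv preprint, November 2018.

\bibitem{AMS} M.D. Acosta, M. Masty{\l}o and M. Soleimani-Mourchehkhorti, \emph{The Bishop-Phelps-Bollob\'as and approximate hyperplane series properties}, J. Funct. Anal. \textbf{274} (2018), 2673--2699.

\bibitem{ADLM} T. Amrutam, P. Dey, C. Liu and Monika, \emph{The Bishop-Phelps-Bollob\'as property for extremally disconnected ranges}, arXiv:2606.12080.

\bibitem{ACKLM} R. Aron, Y.S. Choi, S.K. Kim, H.J. Lee and M. Mart\'{\i}n, \emph{The Bishop-Phelps-Bollob\'as version of Lindenstrauss properties A and B}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6085--6101; arXiv:1305.6420.

\bibitem{BP} E. Bishop and R.R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

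\bibitem{Bol} B. Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem{CDJM} Y.S. Choi, S. Dantas, M. Jung and M. Mart\'{\i}n, \emph{The Bishop-Phelps-Bollob\'as property and absolute sums}, Mediterr. J. Math. \textbf{16} (2019), Paper No. 73.

\bibitem{CKLM} Y.S. Choi, S.K. Kim, H.J. Lee and M. Mart\'{\i}n, \emph{On Banach spaces with the approximate hyperplane series property}, Banach J. Math. Anal. \textbf{9} (2015), no. 4, 243--258.

\bibitem{KL} S.K. Kim and H.J. Lee, \emph{Uniform convexity and Bishop-Phelps-Bollob\'as property}, Canad. J. Math. \textbf{66} (2014), 373--386.

\bibitem{Lin} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\end{thebibliography}

\end{document}
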